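\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\VDH}{\textup{\textsc{Vertex Deletion to}}~$\cH$}

\title{A Short Proof of a Meta-theorem for\\ Parameterized Streaming Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lokshtanov, Misra, Panolan, Ramanujan, Saurabh and Zehavi [SODA24] showed that, for a graph class $\cH$ with finitely many forbidden induced subgraphs, a semi-streaming recognition algorithm for $\cH$ can be turned into a parameterized semi-streaming algorithm for deleting $k$ vertices to reach $\cH$. Their proof uses three splitter families to find candidate vertices and then to build a \textsc{Hitting Set} instance on them.
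\begin{itemize}
\item We prove the full theorem with one family of vertex sets, defined by residues modulo small primes, and one short claim. No candidate vertices are needed.
\item The proof gives space $k^d\cdot n\cdot\mathsf{polylog}(n)$ when the forbidden graphs have at most $d$ vertices. The same algorithm also yields the second meta-theorem of these authors, on hereditary classes.
\end{itemize}
\end{abstract}

\section{Introduction}

The study of parameterized streaming began with the work of Fafianie and Kratsch~\cite{FK14} and of Chitnis, Cormode, Hajiaghayi and Monemizadeh~\cite{CCHM15}, who allowed space polynomial in the parameter $k$ and in $\log n$. Many graph problems need space linear in $n$ already for $k=0$, and Chitnis and Cormode~\cite{CC19} considered the more generous bound $\tO(f(k)n)$. Lokshtanov, Misra, Panolan, Ramanujan, Saurabh and Zehavi~\cite{LMP24} added the requirement of fixed-parameter running time and proved general theorems in the resulting model.

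Their main meta-theorem reduces vertex deletion to recognition for every class defined by finitely many forbidden induced subgraphs. When the graph is in memory, the deletion problem is easy: find a forbidden subgraph and branch on its vertices~\cite{Cai96}. The difficulty in a stream is that a recognition algorithm returns one bit, and does not say where a forbidden subgraph lies.

We show that there is no need to know. It suffices to branch on any small vertex set that the recognition algorithm has \emph{failed to clear}, whether or not that set induces a forbidden graph.

\section{Our Contribution and Method}

Fix a graph class $\cH$. We study the following problem.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\VDH\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} An $n$-vertex graph $G$ and an integer $k\ge0$.\\
\textbf{Task:} Determine whether $(G,k)$ has a \emph{solution}, that is, a set $S\subseteq V(G)$ with $|S|\le k$ and $G-S\in\cH$.
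\end{minipage}}
\end{center}

\subsection{The Main Theorem: Finitely Many Forbidden Induced Subgraphs}

The following is \cite[Theorem~2.1]{LMP24}, where the bounds are stated as $\tO(k^{\OO(1)}n)$ space and $2^{\OO(k)}n^{\OO(1)}$ time. Here, as there, hidden constants may depend on $\cH$.

\begin{theorem}\label{thm:main}
Let $\cH$ be defined by forbidden induced subgraphs on at most $d$ vertices, for a constant $d\ge1$. If $\cH$ has a $p$-pass recognition algorithm, then \VDH{} has a $p$-pass streaming algorithm with space $\tO(k^dn)$ and post-processing time $d^kn^{\OO(1)}$. This algorithm works in the same model as the recognition algorithm (turnstile or insertion-only), and is deterministic or randomized accordingly.
\end{theorem}

\noindent\textbf{Proof overview for Theorem~\ref{thm:main}.}
We fix a family of vertex sets, called tests, such that any $d$ vertices lie together in a test avoiding any $k$ other vertices. We run the recognition algorithm on every test, and call a set of at most $d$ vertices \emph{uncovered} if no accepted test contains it. Every forbidden induced subgraph is uncovered. Other sets may be uncovered too, but every solution has to meet them anyway. Thus the solutions are exactly the hitting sets of size at most $k$ of the uncovered sets, and ordinary branching finds one.

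\medskip
\noindent\textbf{Comparison with the earlier proof.}
The only earlier proof that we know of is the original one~\cite[Section~5]{LMP24}. It uses two splitter families to define a candidate set $Z^\star$, proves that $Z^\star$ is small, and proves that it contains every minimal solution. A third splitter family, whose parameters depend on the bound for $|Z^\star|$, then gives an equivalent \textsc{Hitting Set} instance on $Z^\star$.

Our instance lives on all of $V(G)$. It may be too large to store, but its sets can be listed whenever they are needed. This removes $Z^\star$, the two claims about it, and the three splitters. In the deterministic case, the only outside fact we use is Chebyshev's bound on the $t$-th prime. The exponent of $k$ improves as well: the third splitter in~\cite{LMP24} has $k^{\Theta(d)}$ colors and every $d$ of them are tested, which gives $k^{\Theta(d^2)}$ tests up to logarithmic factors.

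\subsection{The Second Meta-theorem: Hereditary Classes}

For a class with infinitely many forbidden induced subgraphs, \cite[Theorem~2.2]{LMP24} assumes reconstruction in place of recognition. We obtain it in the following form from the case $d=2$ of the same algorithm.

\begin{theorem}\label{thm:second}
Let $\cH$ be a hereditary class with a $p$-pass reconstruction algorithm. Suppose that \VDH{} has a static algorithm with space $\tO(g(k)n)$ and time $f(k)n^{\OO(1)}$, where $f$ and $g$ are computable and nondecreasing. Then it has a $p$-pass streaming algorithm, in the same stream model, with space $\tO((k^2+g(k))n)$ and post-processing time $2^kf(k)n^{\OO(1)}$. This algorithm is deterministic if both given algorithms are, and randomized otherwise.
\end{theorem}

\section{Related Work}

The closest argument to ours is in~\cite{LMP24} itself. In proving their second meta-theorem, the authors use a separating family to show that a solution meets every \emph{pair} of vertices lying in no reconstructed subgraph, and they branch on these pairs without storing them. One half of Claim~\ref{clm:key} is that argument with $d$ in place of $2$. Our observation is that the converse holds once the sets are as large as the forbidden graphs. Recognition is then enough, and the branching solves the whole problem.

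The tools are familiar from non-adaptive group testing, where separating families are called cover-free families and go back to Kautz and Singleton~\cite{KS64}. Discarding every small set contained in a negative test is the standard way to learn a hidden hypergraph with few edges; see Gao, Hwang, Thai, Wu and Znati~\cite{GHT06} and the account by Abasi, Bshouty and Mazzawi~\cite{ABM15}. Our hypergraph can have many edges, and the rule need not recover it. It does preserve the small hitting sets. The family in Lemma~\ref{lem:family} is the Chinese remainder sieve of Eppstein, Goodrich and Hirschberg~\cite{EGH07}, with up to $d$ residue classes per test. Choosing a prime that divides none of a list of differences is an older device, used for hashing by Fredman, Koml\'os and Szemer\'edi~\cite{FKS84}.

Streaming algorithms for $d$-\textsc{Hitting Set} are known when the sets themselves arrive in the stream~\cite{FK14,CCE16}. Bishnu, Ghosh, Kolay, Mishra and Saurabh~\cite{BGK18} solve the problem for a hidden uniform hypergraph, with randomized queries to an oracle that detects edges across $d$ given parts. Their algorithms rely on color coding together with sunflowers or representative sets. We borrow their approach for Proposition~\ref{prop:fast}, on which neither theorem depends.

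\section{Preliminaries}

We identify $V(G)$ with $[n]=\{1,\dots,n\}$. Logarithms are binary, and $\tO$ hides factors polylogarithmic in $n$. A class is \emph{hereditary} if it is closed under taking induced subgraphs, as is every class defined by forbidden induced subgraphs. We ignore the empty class, so the graph with no vertices is in $\cH$. All bounds are stated for $1\le k<n$, since $k=0$ is recognition and $k\ge n$ gives a yes-instance.

\subsection{A Separating Family}

\begin{lemma}\label{lem:family}
For fixed $d\ge 1$, one can construct, deterministically in polynomial time and $\tO(k^dn)$ space, a family $\cF$ of nonempty subsets of $[n]$ such that:
\begin{enumerate}
\item[(i)] for all disjoint $D,S\subseteq[n]$ with $1\le|D|\le d$ and $|S|\le k$, some $F\in\cF$ contains $D$ and is disjoint from $S$;
\item[(ii)] $\sum_{F\in\cF}|F|=\tO(k^dn)$.
\end{enumerate}
\end{lemma}

\begin{proof}
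Let $t=dk\lceil\log n\rceil+1$. For each of the first $t$ primes $q$, and each set $J$ of at most $d$ residues modulo $q$, put
\[
F_{q,J}=\{v\in[n] : v\bmod q\in J\}
\]
into $\cF$, unless it is empty.

For (i), the positive integer $\prod_{u\in D,\,s\in S}|u-s|$ is at most $n^{dk}<2^t$, so one of the $t$ primes, say $q$, does not divide it. Then no element of $S$ is congruent modulo $q$ to an element of $D$. Take $F_{q,J}$, where $J$ is the set of residues of $D$.

For (ii), the $t$-th prime is $\OO(t\log t)=\tO(k)$ by Chebyshev's bound~\cite[Theorem~9]{HW}. A vertex lies in $\OO(q^{d-1})$ sets for each prime $q$, and hence in $\tO(k^d)$ sets altogether. Listing the sets directly from the definition meets the time and space bounds.
\end{proof}

\subsection{Semi-streaming Algorithms}

An algorithm is given $n$ and $k$ and then reads a stream of edge updates, once per pass. An \emph{insertion-only} stream adds edges, while a \emph{turnstile} stream may also remove them. The input $G$ is the graph at the end of the stream. Space bounds include post-processing, and all our algorithms spend polynomial time per update. A randomized algorithm must be correct with probability at least $2/3$ on each input. A \emph{static} algorithm has read-only access to the graph, and only its working space is counted.

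\section{From Recognition to Vertex Deletion with One Family of Tests}\label{sec:main}

\begin{definition}[\cite{LMP24}]
A \emph{$p$-pass recognition algorithm} for $\cH$ decides whether an $n$-vertex graph is in $\cH$ using $p$ passes, $\tO(n)$ space, and polynomial time per update and in post-processing.
\end{definition}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct the family $\cF$ of Lemma~\ref{lem:family}, and call its members \emph{tests}. A test $F$ is \emph{accepted} if $G[F]\in\cH$, and \emph{rejected} otherwise.

\medskip
\noindent\textbf{Processing the stream:}
Run the recognition algorithm on all the graphs $G[F]$, $F\in\cF$, in parallel, passing each update to the tests that contain both of its endpoints. This takes $p$ passes and space $\sum_F\tO(|F|)=\tO(k^dn)$, and tells us which tests are accepted. If the recognition algorithm is randomized, take the majority of $\OO(\log n)$ independent copies for each test. There are polynomially many tests, so by the Chernoff and union bounds all verdicts are correct with probability at least $1-n^{-c}$, for any chosen constant $c$. The rest of the algorithm is deterministic.

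Call a set $D\subseteq[n]$ with $1\le|D|\le d$ \emph{uncovered} if no accepted test contains it.

\begin{claim}\label{clm:key}
A set $S$ of at most $k$ vertices is a solution if and only if it meets every uncovered set.
\end{claim}

\begin{proof}
Suppose that $G-S\in\cH$, and let $D$ be disjoint from $S$ with $1\le|D|\le d$. Some test $F$ contains $D$ and avoids $S$. Since $G[F]$ is an induced subgraph of $G-S$, this test is accepted. So $D$ is not uncovered.

Suppose that $G-S\notin\cH$. Then some set $D$ disjoint from $S$, with $1\le |D|\le d$, induces a forbidden graph. Every test containing $D$ is rejected. So $D$ is an uncovered set that $S$ misses.
\end{proof}

\noindent\textbf{Post-processing:}
Run the following procedure, starting from $X=\emptyset$.
\begin{quote}
$\textsf{Search}(X)$: Go through the sets of at most $d$ vertices, looking for an uncovered set $D$ disjoint from $X$. If there is none, report $X$. If one is found and $|X|<k$, call $\textsf{Search}(X\cup\{v\})$ for each $v\in D$.
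\end{quote}
Every reported set has size at most $k$ and meets all uncovered sets. Conversely, every set $S$ with these two properties contains a reported set. Indeed, if a call with $X\subseteq S$ finds a set $D$, then $S$ contains some $v\in D$, so $|X|<k$ and the search continues with $X\cup\{v\}\subseteq S$. By Claim~\ref{clm:key}, the search therefore reports only solutions, and reports one whenever one exists.

There are at most $(k+1)d^k$ calls. Each compares $\OO(n^d)$ sets, one at a time, with the stored list of accepted tests. The time is thus $d^kn^{\OO(1)}$, and the only additional space is a stack of $\OO(k)$ words.
\end{proof}

\subsection{Corollaries and Further Consequences}

The proof uses nothing about edges beyond the notion of an induced subgraph, so it applies equally to tournaments. The applications in~\cite{LMP24} now come with explicit exponents.

\begin{corollary}
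There are one-pass turnstile algorithms with space $\tO(k^dn)$ and post-processing time $d^kn^{\OO(1)}$ for \textup{\textsc{Feedback Vertex Set on Tournaments}} ($d=3$), \textup{\textsc{Threshold Vertex Deletion}} ($d=4$), \textup{\textsc{Split Vertex Deletion}} ($d=5$) and \textup{\textsc{Cluster Vertex Deletion}} ($d=3$). Only the last is randomized.
\end{corollary}

\begin{proof}
The forbidden graphs are, in order, the directed triangle, $\{2K_2,C_4,P_4\}$, $\{2K_2,C_4,C_5\}$ and $P_3$. We use the same recognition algorithms as~\cite{LMP24}. A tournament is acyclic exactly when its out-degrees are distinct. Threshold and split graphs can be recognized in polynomial time from their degree sequences~\cite{Gol}. Cluster graphs can be recognized from the degrees and the connected components, and the components can be found in one turnstile pass by a randomized $\tO(n)$-space algorithm~\cite{AGM12}.
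\end{proof}

Two further consequences are drawn in~\cite{LMP24} from the original proof: a polynomial compression, and post-processing time nearly linear in $n$ when recognition is that fast. Neither is part of Theorem~\ref{thm:main}, but both can also be had without the candidate set.

\paragraph{Polynomial compression.}
Fafianie and Kratsch~\cite[Theorem~1]{FK14} give an algorithm that reads once a list of subsets of $[n]$, each of size at most $d$, using $\OO(k^d\log n)$ bits and $\OO(k^d)$ time per set. It outputs an equivalent $d$-\textsc{Hitting Set} instance of size $\OO(k^d\log k)$. In place of \textsf{Search}, feed it the uncovered sets. By Claim~\ref{clm:key}, this compresses $(G,k)$ to size $\OO(k^d\log k)$, in polynomial time and the same space as before.

\paragraph{Faster post-processing.}
\textsf{Search} scans $\OO(n^d)$ sets in each call. With more primes, one can decide the instance by looking only at residues. Following Bishnu et al.~\cite{BGK18}, we combine hashing with a theorem of Bollob\'as~\cite{Bol65}: if a family of sets of size at most $d$ has no hitting set of size at most $k$, then the same is true of some subfamily with at most $\binom{k+d}{d}$ members.

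\begin{proposition}\label{prop:fast}
In the setting of Theorem~\ref{thm:main}, suppose that the recognition algorithm has post-processing time at most $T(n)$ on graphs with at most $n$ vertices. Then \VDH{} can be decided in $p$ passes with space $\tO(k^{\OO(1)}n)$ and post-processing time $\tO(k^{\OO(1)}(T(n)+d^k))$.
\end{proposition}

\begin{proof}
Let $w=d\binom{k+d}{d}$. Process the stream as before, using the tests $F_{q,J}$ for the first $t=w^2\lceil\log n\rceil+1$ primes. For each such prime, let $\cE_q$ consist of the sets $J$ for which $F_{q,J}$ is a rejected test. We show that a solution exists if and only if every $\cE_q$ has a hitting set of size at most $k$.

A solution meets every rejected test, so its residues modulo $q$ hit $\cE_q$. Suppose now that there is no solution. By Bollob\'as's theorem, there is a family of vertex sets of forbidden induced subgraphs that has no hitting set of size at most $k$ and whose union $W$ has at most $w$ vertices. The product of the positive differences between elements of $W$ is less than $2^t$, so reduction modulo one of our primes $q$ is injective on $W$. Then $\cE_q$ contains an isomorphic copy of this family, and has no hitting set of size at most $k$.

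There are $\tO(k^{\OO(1)})$ tests, and branching solves all the instances $\cE_q$ in time $\tO(d^kk^{\OO(1)})$.
\end{proof}

\section{From Reconstruction to Vertex Deletion with the Same Tests}

The argument in this section is essentially that of~\cite[Section~6]{LMP24}. We include it to show that one algorithm serves for both meta-theorems.

\begin{definition}[\cite{LMP24}]
A \emph{$p$-pass reconstruction algorithm} for $\cH$ is a $p$-pass recognition algorithm that, when $G\in\cH$, also outputs a data structure answering adjacency queries about $G$ in polynomial time and $\tO(n)$ total space.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Process the stream as in Section~\ref{sec:main} with $d=2$, using reconstruction in place of recognition. Run \textsf{Search}, which reports at most $2^k$ sets. If $X$ is reported, then every pair of vertices outside $X$ lies in an accepted test, whose data structure tells us whether the pair is an edge. We can therefore run the static algorithm on $(G-X,k-|X|)$ with polynomial overhead. Do so for each reported $X$ in turn, reusing the space, and answer yes if some run does. This meets the stated bounds.

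A solution for $(G-X,k-|X|)$ together with $X$ is a solution for $(G,k)$. Conversely, let $S$ be a solution for $(G,k)$. The first half of the proof of Claim~\ref{clm:key} needs only that $\cH$ is hereditary, so $S$ meets every uncovered set. Hence $S$ contains a reported set $X$, and $S\setminus X$ is a solution for $(G-X,k-|X|)$.

If reconstruction is randomized, keep $\OO(\log n)$ independent copies per test. With high probability, more than half of the copies of every test are entirely correct, and majority voting gives the right verdicts and adjacencies. If the static algorithm is randomized, take the majority of $\OO(k+\log n)$ runs for each $X$, and apply a union bound over the at most $2^k$ sets.
\end{proof}

\section{Concluding Remarks and Discussion}

Both meta-theorems rest on the fact that a solution meets every small set contained in no accepted test. When the forbidden graphs are small, this condition is also sufficient. We close with two questions.
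\begin{itemize}
\item What is the least exponent of $k$ that a general reduction from vertex deletion to recognition can achieve in its space bound? Theorem~\ref{thm:main} shows that it is at most $d$.
\item Is there an equally short argument that gives the space bound of Theorem~\ref{thm:main} together with the running time of Proposition~\ref{prop:fast}?
\end{itemize}

\end{document}
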